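\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand*\Rn{\mathbb{R}^n}
\newcommand*\Vs{V_\nu^{\Omega}(\Rn)}
\newcommand*\Hs{H_\nu^{\Omega}(\Rn)}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A centre-of-mass proof for the nonlocal Dirichlet problem]{The Dirichlet problem for symmetric L\'evy operators:\\ a centre-of-mass proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rutkowski's theorem that the Dirichlet problem on a bounded open set has a unique weak solution for every nonzero symmetric L\'evy measure, singular or not. The Poincar\'e inequality behind the theorem is usually obtained by following a chain of jumps until it leaves the set. We deduce it from one identity, which says that translating a function translates the centre of mass of its square.
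\end{abstract}

\maketitle

\section*{Introduction}
This note is about the solvability of the nonlocal Dirichlet problem for general jump measures. Throughout, $\Omega\subset\Rn$ is a nonempty bounded open set and $\nu$ is a symmetric L\'evy measure. This means that $\nu$ is a nonnegative Borel measure on $\Rn$, invariant under $y\mapsto -y$, with $\nu(\{0\})=0$ and $\int\min\{1,|y|^2\}\,d\nu(y)<\infty$. Given real functions $f$ and $g$, we look for weak solutions of
\begin{equation}\label{DP}
\begin{cases}
Lu=f & \text{in }\Omega,\\
u=g & \text{in }\Omega^c,
\end{cases}
\qquad\text{where}\quad Lu(x)=\mathrm{PV}\int_{\Rn}\bigl(u(x)-u(x+y)\bigr)\,d\nu(y).
\end{equation}

A Hilbert space framework for \eqref{DP} was developed by Felsinger, Kassmann and Voigt \cite{FKV} for kernels with densities. Rutkowski \cite[Theorem 4.2]{R} proved existence and uniqueness without assuming a density, and this is the theorem that we reprove. Its difficulty lies in the Poincar\'e inequality. Frerick, Huschens and Vu \cite{FHV} show that such an inequality implies well-posedness even for general symmetric transition kernels.

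The Poincar\'e inequality is easy if $\nu$ has jumps longer than $\diam\Omega$, cf. Foghem and Kassmann \cite[Theorem 3.13]{FK}. Otherwise one usually composes short jumps into a long one. In \cite{FKV} this is done by repeated convolution of the kernel. In \cite[Lemma 4.6]{R} it is done by induction over the sets $\Omega\cap(\Omega+y)\cap\dots\cap(\Omega+ky)$, after which the constants are bounded uniformly for $y$ in an annulus. The most economical version of the method known to us is a telescoping sum along the chain of jumps, as in Foss \cite{Foss}. Each version builds a path out of $\Omega$, bounds the number of its steps, and accumulates an estimate along it.

Our aim is to show that none of these three steps is needed. If $\phi\in L^2(\Rn)$ vanishes outside $\Omega$, then for every jump $y$, however short,
\[
y\int_{\Rn}\phi(x)^2\,dx=\int_{\Rn}x\,\bigl(\phi(x)^2-\phi(x+y)^2\bigr)\,dx .
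\]
One application of the Cauchy--Schwarz inequality turns this into the Poincar\'e inequality, with an explicit constant which has the right order for balls. The identity is a finite-difference form of $\int\phi^2=-2\int x_1\phi\,\partial_1\phi$, the textbook route to the inequalities of Friedrichs and Heisenberg; see \cite{FS} for the latter. Uncertainty relations in which a unitary shift replaces one of the operators are also classical \cite{B}. So the device is old, but we have not found it applied to \eqref{DP}. From \cite[Lemma 4.4]{R}, where it is attributed to K.~Bogdan, we keep the idea of integrating in $x$ first and treating each jump separately. The Hilbert space argument which finishes the proof is standard.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:func} recalls the function spaces and checks that the weak formulation makes sense. The theorem is stated and proved in Section \ref{sec:weak}. The proof uses only basic integration theory and the Riesz representation theorem.

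\section{Preliminaries}\label{sec:pre}
Functions are real and Borel, and ``a.e.'' refers to the Lebesgue measure. Integrals with no indicated domain are over $\Rn$. We write
\begin{itemize}
\item $\|\cdot\|$ for the norm of $L^2(\Rn)$, and $(f,\phi)=\int_\Omega f\phi\,dx$,
\item $D_yu(x)=u(x)-u(x+y)$,
\item $\Omega_y=\Omega\cup(\Omega-y)$,
\item $R=\sup_{x\in\Omega}|x|$.
\end{itemize}
If $\phi=0$ a.e. in $\Omega^c$, then $\phi(x)=\phi(x+y)=0$ for a.e. $x\notin\Omega_y$.

Since $\nu$ is $\sigma$-finite, the Fubini--Tonelli theorem applies to $dx\,d\nu(y)$, and we always integrate in $x$ first. For each $y$, changing $u$ on a null set changes $D_yu$ only on a null set. We may therefore identify functions which agree a.e., also for singular $\nu$.

\section{Function spaces}\label{sec:func}
The following form and spaces are those of \cite[Definition 3.1]{R}, written in our notation.

\begin{defi}
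Let
\[
[u]^2=\int\!\!\int_\Omega (D_yu)^2\,dx\,d\nu(y),\qquad
\langle u,v\rangle_\nu=\frac12\int\!\!\int D_yu\,D_yv\,dx\,d\nu(y),
\]
and $\|u\|_\nu^2=\langle u,u\rangle_\nu=\frac12\int\|D_yu\|^2\,d\nu(y)\in[0,\infty]$. We consider the linear spaces
\begin{align*}
\Vs&=\{u\colon\Rn\to\mathbb{R}\ :\ u|_\Omega\in L^2(\Omega),\ [u]<\infty\},\\
\Hs&=\{\phi\in\Vs\ :\ \phi=0\text{ a.e. in }\Omega^c\}.
\end{align*}
\end{defi}

\begin{lem}\label{form}
A function $\phi\in L^2(\Rn)$ vanishing a.e. in $\Omega^c$ belongs to $\Hs$ if and only if $\|\phi\|_\nu<\infty$. In that case, for every $u\in\Vs$, the integral $\langle u,\phi\rangle_\nu$ converges absolutely and
\begin{equation}\label{CS}
|\langle u,\phi\rangle_\nu|\le [u]\,\|\phi\|_\nu .
\end{equation}
\end{lem}

\begin{proof}
For any $u$ we have $\int_{\Omega-y}(D_yu)^2\,dx=\int_\Omega(D_{-y}u)^2\,dx$, so the symmetry of $\nu$ gives
\begin{equation}\label{sym}
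\frac12\int\!\!\int_{\Omega_y}(D_yu)^2\,dx\,d\nu(y)\le[u]^2 .
\end{equation}
Since $D_y\phi=0$ a.e. outside $\Omega_y$, taking $u=\phi$ shows that $\|\phi\|_\nu^2\le[\phi]^2$, while $[\phi]^2\le2\|\phi\|_\nu^2$ by definition. For the same reason the inner integral in $\langle u,\phi\rangle_\nu$ may be restricted to $\Omega_y$. The second claim then follows from the Cauchy--Schwarz inequality and \eqref{sym}.
\end{proof}

\section{Weak solutions}\label{sec:weak}
\begin{defi}
A weak solution of \eqref{DP} is a function $u\in\Vs$ such that $u=g$ a.e. in $\Omega^c$ and
\begin{equation}\label{weak}
\langle u,\phi\rangle_\nu=(f,\phi)\qquad\text{for all }\phi\in\Hs .
\end{equation}
\end{defi}

\begin{thm}[{\cite[Theorem 4.2]{R}}]\label{main}
Suppose that $\nu\ne0$, that $f\in L^2(\Omega)$, and that $g$ is the restriction to $\Omega^c$ of some $h\in\Vs$. Then \eqref{DP} has exactly one weak solution.
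\end{thm}

The hypothesis $\nu\neq0$ is tacit in \cite{R}. It cannot be dropped, because for $\nu=0$ equation \eqref{weak} does not involve $u$.

We first prove the Poincar\'e inequality. It will show that $\langle\cdot,\cdot\rangle_\nu$ is a complete inner product on $\Hs$, and the Riesz theorem will then give existence and uniqueness together.

\begin{thm}[Poincar\'e inequality]\label{poincare}
If $\phi\in L^2(\Rn)$ vanishes a.e. in $\Omega^c$, then
\begin{equation}\label{P}
\lambda\|\phi\|^2\le\|\phi\|_\nu^2,\qquad\text{where}\quad
\lambda=\frac18\int\Bigl(\frac{|y|}{R+|y|}\Bigr)^2d\nu(y).
\end{equation}
The constant $\lambda$ is finite, and it is positive if $\nu\ne0$.
\end{thm}

\begin{proof}
Fix $y\in\Rn$. A change of variables gives $\int x\,\phi(x+y)^2\,dx=\int(x-y)\,\phi(x)^2\,dx$, where the vector-valued integrals converge absolutely because $\Omega$ is bounded. Hence
\begin{equation}\label{mass}
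y\,\|\phi\|^2=\int x\,\bigl(\phi(x)^2-\phi(x+y)^2\bigr)\,dx
=\int_{\Omega_y}x\,\bigl(\phi(x)+\phi(x+y)\bigr)\,D_y\phi(x)\,dx .
\end{equation}
On $\Omega_y$ we have $|x|\le R+|y|$, so the Cauchy--Schwarz inequality yields
\[
|y|\,\|\phi\|^2\le 2\,(R+|y|)\,\|\phi\|\,\|D_y\phi\| .
\]
Thus $\|D_y\phi\|\ge\frac{|y|}{2(R+|y|)}\|\phi\|$. Squaring and integrating against $\frac12\,d\nu(y)$ gives \eqref{P}. The last assertion holds because the integrand in $\lambda$ is at most $\min\{1,|y|^2/R^2\}$ and is positive for $y\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{form} and \eqref{P}, $\langle\cdot,\cdot\rangle_\nu$ is an inner product on $\Hs$. Let $(\phi_k)$ be a Cauchy sequence for it. By \eqref{P}, the sequence converges in $L^2(\Rn)$ to some $\phi$, which vanishes a.e. in $\Omega^c$. Each $D_y$ is continuous on $L^2(\Rn)$, so Fatou's lemma in the variable $y$ gives
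\[
\|\phi-\phi_k\|_\nu^2=\frac12\int\lim_{j\to\infty}\|D_y(\phi_j-\phi_k)\|^2\,d\nu(y)
\le\liminf_{j\to\infty}\|\phi_j-\phi_k\|_\nu^2\xrightarrow[k\to\infty]{}0 .
\]
Hence $\phi\in\Hs$ by Lemma \ref{form}, and $\phi_k\to\phi$ in the norm $\|\cdot\|_\nu$. So $\Hs$ is a Hilbert space.

The functions $u\in\Vs$ equal to $g$ a.e. in $\Omega^c$ are exactly the sums $u=h+w$ with $w\in\Hs$. For such $u$, condition \eqref{weak} reads
\[
\langle w,\phi\rangle_\nu=(f,\phi)-\langle h,\phi\rangle_\nu\qquad\text{for all }\phi\in\Hs .
\]
The right-hand side is linear in $\phi$. By \eqref{P} and \eqref{CS}, its absolute value is at most
\[
\bigl(\lambda^{-1/2}\|f\|_{L^2(\Omega)}+[h]\bigr)\,\|\phi\|_\nu .
\]
By the Riesz theorem, a bounded linear functional on a Hilbert space is the inner product with exactly one vector. Thus there is exactly one such $w$, and exactly one weak solution $u$.
\end{proof}

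The remarks below are not needed for the proof.

\begin{rem}
In \cite{R} the term $\langle h,\phi\rangle_\nu$ is estimated by $\|h\|_\nu\|\phi\|_\nu$. However, $\|h\|_\nu$ may be infinite for $h\in\Vs$: take $n=1$, $\nu=\delta_1+\delta_{-1}$ and $h(x)=x$. The estimate \eqref{CS} covers all the exterior data allowed in the theorem.
\end{rem}

\begin{rem}
For $\Omega=B(0,R)$, the constant $\lambda$ is optimal up to a factor depending only on $n$. Indeed, let $\phi(x)=\max\{R-|x|,0\}$. Then $|D_y\phi|\le\min\{R,|y|\}\le 2R|y|/(R+|y|)$ and $|\Omega_y|\le2|\Omega|$, so $\|\phi\|_\nu^2\le32\lambda R^2|\Omega|$. Since $\phi\ge R/2$ on $B(0,R/2)$, we get $\|\phi\|_\nu^2\le2^{n+7}\lambda\|\phi\|^2$. By comparison, the constant produced by the induction in \cite[Lemma 4.6]{R} deteriorates exponentially in $R/|y|$.
\end{rem}

\begin{rem}
The same proof applies to an unbounded open set $\Omega$ contained in a slab $\{|x\cdot e|\le R\}$ with $|e|=1$, provided that $\nu(\{y:y\cdot e\ne0\})>0$. Using the weight $x\cdot e$ instead of $x$ in \eqref{mass} gives \eqref{P} with $|y\cdot e|$ in place of $|y|$, and the boundedness of $\Omega$ was used nowhere else. For measures with densities, Poincar\'e inequalities on such sets can be found in Foghem \cite{Foghem}.
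\end{rem}

\end{document}
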